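# A short proof of the Damanik–Lenz uniformity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Lenz proved that every locally constant $\mathrm{SL}(2,\mathbb R)$ cocycle over a minimal subshift satisfying Boshernitzan's condition is uniform. We derive this from a discrete intermediate value argument and a one-line inequality for three matrices. The only result quoted is the Furstenberg–Kesten theorem, which defines the Lyapunov exponent. The same argument gives uniform convergence to every Lyapunov exponent for cocycles in $\mathrm{GL}(d,\mathbb C)$.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathcal A^{\mathbb Z}$ be a minimal subshift over a finite alphabet, with shift $T$. Let $\mu$ be an ergodic invariant probability measure. Write $\eta(\ell)$ for the smallest measure of a nonempty cylinder
$$\{\omega\in\Omega:\omega_1\cdots\omega_\ell=w\}.$$
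*Boshernitzan's condition* says that $\mu$ can be chosen so that
$$\limsup_{\ell\to\infty}\ \ell\,\eta(\ell)>0. \tag{B}$$

For a continuous map $A$ from $\Omega$ to invertible matrices, put $A_0=I$ and
$$A_n(\omega)=A(T^{n-1}\omega)\cdots A(\omega),\qquad f_n(\omega)=\log\|A_n(\omega)\|,$$
where $\|\cdot\|$ is the Euclidean operator norm. The Furstenberg–Kesten theorem [8] gives a real constant $\Lambda$ such that $f_n/n\to\Lambda$ $\mu$-almost everywhere, and hence in measure. We call $A$ *locally constant* if, for some $r$, the matrix $A(\omega)$ depends only on $\omega_{-r},\dots,\omega_r$.

**Theorem 1** (Damanik–Lenz [4, Theorem 1]). *Let $\Omega$ be a minimal subshift satisfying (B). Then $\Omega$ is uniquely ergodic, and every locally constant $A:\Omega\to\mathrm{SL}(2,\mathbb R)$ is uniform, that is, $f_n/n\to\Lambda$ uniformly on $\Omega$.*

Unique ergodicity is due to Boshernitzan [1]. We include it because it is part of the definition of uniformity in [4].

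### Previous proofs

Lenz [11] proved uniformity under a stronger hypothesis, which bounds $\ell\eta(\ell)$ below for all $\ell$. The only proof of Theorem 1 that I know is that of [4]. It has two stages.

1. **Uniform convergence along a sequence of lengths.** Condition (B) is converted into a covering condition (B′), using combinatorics on words and a case distinction about high powers. Unique ergodicity is deduced next, which makes Furman's uniform upper bound [7] available. A packing argument with disjoint copies of a word then gives the matching lower bound.

2. **Passage to all lengths.** When $\Lambda>0$, the Avalanche Principle of Goldstein and Schlag [9] is applied in the form given by Bourgain and Jitomirskaya [2]. An interpolation between lengths of the form $3^Pl$ finishes the proof.

Damanik and Lenz later isolated the second stage [5], again using the Avalanche Principle. That principle now has several other proofs [6, 12, 13, 14]. In particular, Sampaio [13] obtains it by a short induction from the four-point inequalities of hyperbolic geometry. The simplest proof I can assemble from the literature is therefore the first stage of [4] followed by Sampaio's argument.

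There is a different proof of uniformity for subshifts with "leading sequences" [10]. Those subshifts have at most linear complexity, so by [3] they do not include all subshifts satisfying (B).

### What is new

We keep the two-stage plan of [4] and replace both arguments.

- **The whole first stage becomes one application of a counting lemma** (Lemma 1). This is the main simplification. It needs no condition (B′), combinatorics on words, packing argument, or theorem of Furman. Unique ergodicity becomes a consequence rather than an input.
- **The second stage becomes a linear recurrence inequality**, $p_{k+1}+p_{k-1}\ge Kp_k$, for the norms themselves. It follows from the formula for the area of a parallelogram. We use neither the Avalanche Principle nor hyperbolic geometry, and we construct no invariant cones or directions.
- **The proof extends to every dimension and every Lyapunov exponent** (Theorem 2). I do not know of an earlier statement of this extension.

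Both arguments have antecedents. As I recall it, Boshernitzan's proof of unique ergodicity [1] counts words with intermediate frequencies. The point of Lemma 1 is that such a count needs no additivity, so it applies directly to $\log\|A_n\|$. Lemma 2 is a Ptolemy-type relative of the four-point inequalities used in [13]. Lemma 3 is a one-sided estimate of the familiar avalanche type, and for constant cocycles it is an inequality of Oregón-Reyes (see [12, §1.1]). Our contribution to this step is the direct derivation.

## 2. Proof of Theorem 1

Let $C=\max_\omega\log\max\{\|A(\omega)\|,\|A(\omega)^{-1}\|\}$. The identities
$$A_{n+1}(\omega)=A(T^n\omega)A_n(\omega)=A_n(T\omega)A(\omega)$$
give
$$|f_{n+1}-f_n|\le C,\qquad |f_n\circ T-f_n|\le 2C. \tag{1}$$
Write $a_n=\min_\Omega f_n$ and $b_n=\max_\Omega f_n$. We must show that $a_n/n$ and $b_n/n$ both tend to $\Lambda$.

**Lemma 1.** *Suppose that $g:\Omega\to\mathbb R$ depends only on $\ell$ consecutive coordinates, that $\eta(\ell)>0$, and that $|g\circ T-g|\le L$. If $\mu\{g>t\}<1$, then*
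$$\max g\le t+L\,\frac{\mu\{g>t\}}{\eta(\ell)}.$$

*Proof.* The function $g$ takes finitely many values, each on an open set of measure at least $\eta(\ell)$. So at most $\mu\{g>t\}/\eta(\ell)$ of its values exceed $t$, and by hypothesis at least one does not.

By minimality, $g$ takes all its values along a single orbit, where it moves in steps of size at most $L$. Hence, when the values are listed in increasing order, neighbours differ by at most $L$. Adding the gaps between the largest value $\le t$ and $\max g$ gives the claim. ∎

**Lemma 2.** *For $X,Y,Z\in\mathrm{SL}(2,\mathbb R)$,*
$$\|XY\|\,\|YZ\|\le\|Y\|\,\|XYZ\|+\|X\|\,\|Z\|.$$

*Proof.* Let $u,z$ be unit vectors and put $v=Zz$. Write
$$Yu=\alpha Yv+w,\qquad w\perp Yv.$$
Then $|\alpha|\,|Yv|\le|Yu|\le\|Y\|$. Also, $|w|\,|Yv|$ is the area of the parallelogram spanned by $Yu$ and $Yv$. Since $Y$ preserves area, this is at most $|u|\,|v|\le\|Z\|$. Applying $X$ to the decomposition and multiplying by $|Yv|=|YZz|$, we get
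$$|XYu|\,|YZz|\le|\alpha|\,|Yv|\,|XYZz|+\|X\|\,|w|\,|Yv|\le\|Y\|\,\|XYZ\|+\|X\|\,\|Z\|.$$
Now maximize over $u$ and $z$. ∎

**Lemma 3.** *For every continuous $A:\Omega\to\mathrm{SL}(2,\mathbb R)$ and every $m\ge1$,*
$$\frac{a_{2m}-b_m-\log2}{m}\le\liminf_{n\to\infty}\frac{a_n}{n}\le\limsup_{n\to\infty}\frac{b_n}{n}\le\frac{b_m}{m}. \tag{2}$$

*Proof.* Fix $\omega$ and put $p_k=\|A_{km}(\omega)\|$ and $K=e^{a_{2m}-b_m}$. Then $p_0=1$ and $p_1\ge e^{-b_m}p_2\ge K$. For $k\ge1$, apply Lemma 2 to
$$X=A_m(T^{km}\omega),\qquad Y=A_m(T^{(k-1)m}\omega),\qquad Z=A_{(k-1)m}(\omega).$$
Since $\|XY\|\ge e^{a_{2m}}$ and $\|X\|,\|Y\|\le e^{b_m}$, we obtain
$$p_{k+1}+p_{k-1}\ge Kp_k. \tag{3}$$

Suppose $K\ge2$. If $p_k\ge(K/2)p_{k-1}$, then $p_{k-1}\le p_k$, and so
$$p_{k+1}\ge(K-1)p_k\ge(K/2)p_k.$$
By induction, $p_k\ge(K/2)^k$. This also holds when $K<2$, because $p_k\ge1$. Together with submultiplicativity, it gives
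$$k\log(K/2)\le f_{km}(\omega)\le kb_m\qquad\text{for all }k\text{ and }\omega.$$
By (1), $|f_n-f_{km}|\le Cm$ for $k=\lfloor n/m\rfloor$. Divide by $n$ and let $n\to\infty$. ∎

**Proof of Theorem 1.** By (B), there are $c>0$ and $\ell_i\to\infty$ with $\eta(\ell_i)\ge c/\ell_i$. Put $m_i=\lfloor\ell_i/3\rfloor$ and let $n\in\{m_i,2m_i\}$. For large $i$ we have $n+2r\le\ell_i\le4n$. Thus
$$g_n=|f_n/n-\Lambda|$$
depends only on $\ell_i$ consecutive coordinates. By (1), $|g_n\circ T-g_n|\le2C/n$.

Fix $\varepsilon>0$. Since $\mu\{g_n>\varepsilon\}\to0$, Lemma 1 applies for large $i$ and gives
$$\max g_n\le\varepsilon+\frac{8C}{c}\,\mu\{g_n>\varepsilon\}=\varepsilon+o(1).$$
As $\varepsilon$ is arbitrary,
$$\frac{f_{m_i}}{m_i}\to\Lambda\quad\text{and}\quad\frac{f_{2m_i}}{2m_i}\to\Lambda\qquad\text{uniformly on }\Omega. \tag{4}$$
So both ends of (2) tend to $\Lambda$ along $m=m_i$. Hence $f_n/n\to\Lambda$ uniformly.

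For unique ergodicity, let $\chi$ be the indicator function of a cylinder $V$, and take $A=\operatorname{diag}(e^{\chi},e^{-\chi})$. We have just shown that $f_n/n=\frac1n\sum_{j=0}^{n-1}\chi\circ T^j$ converges uniformly to a constant. Integrating shows that this constant equals $\nu(V)$ for every invariant probability measure $\nu$. Since cylinders determine the measure, $\nu=\mu$. ∎

## 3. Extensions

The proof of Theorem 1 is complete. This section shows that the same method gives more.

### All dimensions and all exponents

Let $\sigma_1(M)\ge\dots\ge\sigma_d(M)$ be the singular values of a $d\times d$ matrix $M$. The singular values of the exterior power $\wedge^jM$ are the products of $j$ of these with distinct indices. In particular, $\|\wedge^jM\|=\sigma_1(M)\cdots\sigma_j(M)$.

Applied to the cocycles $\wedge^jA$, the Furstenberg–Kesten theorem shows that $\frac1n\log\sigma_j(A_n)$ converges almost everywhere to a constant $\lambda_j$. The numbers $\lambda_1\ge\dots\ge\lambda_d$ are the Lyapunov exponents of $A$.

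**Theorem 2.** *Let $\Omega$ be a minimal subshift satisfying (B), and let $A:\Omega\to\mathrm{GL}(d,\mathbb C)$ be locally constant. Then, for $1\le j\le d$,*
$$\frac1n\log\sigma_j(A_n(\omega))\to\lambda_j\qquad\text{uniformly on }\Omega.$$

*Proof.* It suffices to treat $j=1$ in every dimension, since that case can then be applied to each $\wedge^jA$.

The proofs of (1), of (4), and of the last inequality in (2) did not use the dimension or the determinant. So they hold for $A$ and all its exterior powers, with the same sequence $m_i$. In particular, $\limsup b_n/n\le\lambda_1$. It remains to show that $\liminf a_n/n\ge\lambda_1$.

In the proof of Lemma 2, the area estimate becomes
$$|w|\,|Yv|=|Yu\wedge Yv|\le\|\wedge^2Y\|\,\|Z\|,$$
where $\wedge^2Y=0$ if $d=1$. Thus, for $X,Y,Z\in\mathrm{GL}(d,\mathbb C)$,
$$\|XY\|\,\|YZ\|\le\|Y\|\,\|XYZ\|+\|X\|\,\|\wedge^2Y\|\,\|Z\|.$$
Define $p_k$ and $K$ as in Lemma 3. We still have $p_0=1$ and $p_1\ge K$, and (3) becomes
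$$p_{k+1}+Dp_{k-1}\ge Kp_k,\qquad D=\max_\Omega\|\wedge^2A_m\|.$$

*Suppose first that $d=1$ or $\lambda_1>\lambda_2$.* Take $m=m_i$. By (4), $K=e^{m(\lambda_1+o(1))}$. If $d=1$, then $D=0$. Otherwise (4) for $\wedge^2A$ gives $D=e^{m(\lambda_1+\lambda_2+o(1))}$. In both cases $4D\le K^2$ for large $i$. Then $p_k\ge(K/2)p_{k-1}$ implies
$$p_{k+1}\ge(K-2D/K)\,p_k\ge(K/2)\,p_k.$$
As in Lemma 3, it follows that $\liminf a_n/n\ge\frac1m\log(K/2)$. The right side tends to $\lambda_1$ as $i\to\infty$.

*In general,* let $s$ be the largest index with $\lambda_s=\lambda_1$. If $s=d$, then $\wedge^sA$ is one-dimensional. If $s<d$, its two largest exponents are $s\lambda_1>(s-1)\lambda_1+\lambda_{s+1}$. Either way, the previous case applies to $\wedge^sA$. Since $\|A_n\|^s\ge\|\wedge^sA_n\|$, we conclude that
$$\frac1n\log\|A_n\|\ge\frac1{sn}\log\|\wedge^sA_n\|\to\lambda_1$$
uniformly. ∎

### Weakening local constancy

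Damanik and Lenz remark in [4, §3] that their proof covers every continuous $A:\Omega\to\mathrm{SL}(2,\mathbb R)$ for which
$$\delta_n:=\sup\{|f_n(\omega)-f_n(\rho)|:\omega_1\cdots\omega_n=\rho_1\cdots\rho_n\}=o(n).$$
Ours does too. Let $h_n(\omega)$ be the maximum of $f_n$ on the cylinder determined by $\omega_1\cdots\omega_n$, and put
$$q=\lceil\delta_n\rceil+1,\qquad F_n=\frac1q\sum_{j=0}^{q-1}h_n\circ T^j.$$
Then $F_n$ depends on $n+o(n)$ consecutive coordinates. From $|h_n-f_n|\le\delta_n$ and (1), we get
$$|F_n-f_n|\le\delta_n+2Cq=o(n),\qquad |F_n\circ T-F_n|=\frac{|h_n\circ T^q-h_n|}{q}\le2C+2.$$
Applying Lemma 1 to $|F_n/n-\Lambda|$ therefore proves (4), and Lemma 3 finishes the proof as before.
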